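\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\cathd}[1]{\mathsf{Cat}_{\mathsf{hd}}^{#1}}
\newcommand{\catwg}[1]{\mathsf{Cat}_{\mathsf{wg}}^{#1}}
\newcommand{\tawg}[1]{\mathsf{Ta}_{\mathsf{wg}}^{#1}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\ua}{\underline{a}}
\newcommand{\uk}{\underline{k}}
\newcommand{\um}{\underline{m}}
\newcommand{\ur}{\underline{r}}
\newcommand{\pro}[3]{#1\times_{#2}\overset{#3}{\cdots}\times_{#2}#1}

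\begin{document}

\title[Rigidification by free covers]{Rigidifying weakly globular
Tamsamani $n$-categories by free covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$n$-fold category, weak $n$-category, weak globularity,
Segal condition}

\begin{abstract}
We give a short, self-contained proof of Paoli's theorem that every weakly
globular Tamsamani $n$-category is naturally $n$-equivalent to a weakly
globular $n$-fold category. The rigidification consists of $n-1$ explicit
pullbacks of multi-simplicial sets, and no pseudo-functors are involved.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In this paper we give an elementary proof of the rigidification theorem for
weakly globular Tamsamani $n$-categories, which is due to Paoli
\cite[Theorem 7.4]{Pa3}.

A strict $n$-category can be presented as an $n$-simplicial set subject to
two requirements. Its Segal maps
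\begin{equation*}
  X_k\to\pro{X_1}{X_0}{k}
\end{equation*}
are isomorphisms in every direction, and the objects $X_{k_1,\dots,k_j,0}$,
which carry the cells, are sets. Tamsamani \cite{Ta} obtained a notion of weak
$n$-category, developed further by Simpson \cite{Simp}, by asking only that
the Segal maps be equivalences. Paoli \cite{Pa2} kept the first requirement
and relaxed the second, allowing the objects of cells to be homotopically
discrete. This gives the category $\catwg{n}$ of weakly globular $n$-fold
categories. Relaxing both requirements gives the category $\tawg{n}$ of weakly
globular Tamsamani $n$-categories \cite{Pa3}.

The rigidification theorem, Theorem \ref{the-main} below, provides a functor
\begin{equation*}
  Q_n:\tawg{n}\to\catwg{n}
\end{equation*}
and a natural $n$-equivalence $Q_nX\to X$ which is an $(n-1)$-equivalence in
each simplicial degree. It supplies one direction of the comparison between
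$\catwg{n}$ and Tamsamani's model \cite{Pa4}.

Tamsamani $2$-categories were rigidified by Paoli and Pronk \cite{PP} using
pseudo-functors. For general $n$, the only proof we know of is that of
\cite{Pa3} and of the monograph \cite[Theorem 9.4.1]{Pa5}. There the functor
is a composite
\begin{equation*}
  \tawg{n}\longrightarrow\mathsf{LTa}_{\mathsf{wg}}^n\longrightarrow
  \mathsf{SegPs}[(\Delta^{op})^{n-1},\Cat]\longrightarrow\catwg{n}.
\end{equation*}
The first arrow needs a higher connected components functor $q^{(n)}$ and a
study of pullbacks along $X\to q^{(n)}X$. The second produces a Segalic
pseudo-functor by transport of structure. The third rests on the main theorem
of \cite{Pa2} about the strictification of such pseudo-functors.

Our proof needs neither of the intermediate categories, nor $q^{(n)}$, nor any
$2$-category theory. We attach to $X\in\tawg{n}$ the $j$-simplicial sets
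\begin{equation*}
  (O_jX)_{k_1,\dots,k_j}=(X_{k_1,\dots,k_j,0})^d,\qquad 0\leq j\leq n-1,
\end{equation*}
where $(-)^d$ is discretization, and we prove two facts about them.
\begin{itemize}
  \item[a)] $X$ lies in $\catwg{n}$ exactly when every $O_jX$ is a $j$-fold
  category (Proposition \ref{pro-crit}).
  \item[b)] By a single pullback, $O_jX$ can be replaced with any $j$-fold
  category mapping onto it. This changes $X$ only up to $n$-equivalence and
  leaves $O_iX$ unchanged for $i<j$ (Proposition \ref{pro-cover}).
\end{itemize}
Every $j$-simplicial set is functorially a quotient of a coproduct of
representables, which we call its free cover, and such a coproduct is a
$j$-fold category. So we apply b) for $j=1,\dots,n-1$ in turn and conclude by
a). The resulting functor involves no choices. It has all the properties
asserted in \cite[Theorem 7.4]{Pa3}, though we do not claim that it is
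isomorphic to the functor built there.

Several ingredients come from earlier work. The plan of treating low
dimensions first and lifting the result by a pullback is Paoli's
\cite[Theorem 6.7]{Pa3}. Our last step, $j=n-1$, is Power's construction
\cite{PW} applied to a strict functor; that this construction can produce
strict Segal maps is the idea behind \cite{PP} and \cite[Theorem 4.5]{Pa2}.
The pullback in b) is a parametrized form of the classical change of objects
of a category, a version of which is used for another purpose in \cite{Pa4}.
That suitably free simplicial objects are nerves is also exploited by Horel
\cite{Ho}. Other criteria for membership of $\catwg{n}$ are
\cite[Proposition 3.16]{Pa2} and \cite[Lemma 4.7]{Pa3}. What we add is the use
of free covers in every dimension, the criterion a), and the observation which
makes that criterion easy: at each level, an $n$-equivalence restricts to
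equivalences between connected components (Lemma \ref{lem-levels}).

The sections are arranged as follows. Section \ref{sec-prelim} fixes notation.
Section \ref{sec-wg} gives the definitions of $\tawg{n}$ and $\catwg{n}$ and
checks their formal properties, so that no result of the papers above has to
be quoted. Facts a) and b) are proved in Sections \ref{sec-O} and
\ref{sec-cover}, and the theorem in Section \ref{sec-rigid}.

\section{Preliminaries}\label{sec-prelim}

In this section we set up our conventions for multi-simplicial sets and single
out a class of functors needed in Section \ref{sec-O}.

\subsection{Multi-simplicial sets and $n$-fold categories}
An $n$-simplicial set is a functor $X:(\Delta^{op})^n\to\Set$. For
$\uk=(k_1,\dots,k_j)$ we write $X_{\uk}$ for the $(n-j)$-simplicial set
obtained by fixing the first $j$ indices. Sets are viewed as constant
multi-simplicial sets. A map from $X$ to a set $S$ splits $X$ as the coproduct
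of its fibers. Hence, for a map of sets $S'\to S$, the pullback $X\times_SS'$
is a coproduct of summands of $X$.

We identify categories with their nerves and $n$-fold categories with their
multinerves. Thus $\Cat^n$ consists of the $n$-simplicial sets whose Segal
maps in all $n$ directions are isomorphisms, and $\Cat^0=\Set$. The class
$\Cat^n$ is closed under limits. It contains a coproduct if and only if it
contains each summand, since a Segal map of a coproduct is the coproduct of
the Segal maps of the summands. All categories of $n$-simplicial sets below
are full subcategories.

\subsection{Isomorphism classes and connected components}
Let $p:\Cat\to\Set$ take a category to its set of isomorphism classes of
objects. This functor inverts equivalences and preserves finite products and
coproducts. In particular, for sets $S$ and $S'$,
\begin{equation}\label{eq-p}
  p(C\times_SS')\cong pC\times_SS'.
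\end{equation}
Let $X$ be a functor $(\Delta^{op})^{n-1}\to\Cat$, viewed as an $n$-simplicial
set by taking nerves in the last direction. The categories $X_{\uk}$, for
$\uk$ of length $n-1$, are the \emph{levels} of $X$, and we speak likewise of
the levels of a map. Applying $p$, or the set of objects functor, to each
level gives $(n-1)$-simplicial sets $pX$ and $\ob X$. For $n\geq2$ we have
$(pX)_k=p(X_k)$.

By an \emph{equivalence relation} we mean a groupoid with at most one arrow
from any object to any other.

\begin{definition}
A functor $f:C\to D$ is a \emph{componentwise equivalence} if it restricts, on
each connected component $K$ of $C$, to an equivalence from $K$ to a connected
component of $D$.
\end{definition}

\begin{lemma}\label{lem-comp}
Let $f:C\to D$ be a functor.
\begin{itemize}
  \item[a)] If $f$ is an equivalence, or if $C$ and $D$ are equivalence
  relations, then $f$ is a componentwise equivalence.
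  \item[b)] If $C=\coprod C_i$ and $f$ maps each $C_i$ to a summand of $D$ by
  a componentwise equivalence, then $f$ is a componentwise equivalence.
  \item[c)] If $f$ is a componentwise equivalence and $pf$ is injective, then
  $f$ is fully faithful.
\end{itemize}
\end{lemma}
\begin{proof}
Parts a) and b) are immediate, once we note that each component of an
equivalence relation is equivalent to the terminal category. For c), it
suffices to show that distinct components of $C$ map to distinct components of
$D$. Suppose that $K$ and $K'$ map to the same one, and let $x\in K$. By
essential surjectivity there is $x'\in K'$ with $fx'\cong fx$. Then
$x'\cong x$, so $K=K'$.
\end{proof}

\section{Weakly globular structures}\label{sec-wg}

In this section we recall Paoli's definitions
\cite[Definitions 3.1, 3.4 and 4.1]{Pa3} and verify the formal properties that
we use. We start the recursions at $n=0$, and we write $p$ for all the
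truncation functors denoted there by $p^{(n)}$.

\subsection{The definitions}
\begin{definition}\label{def-hd}
Put $\cathd{0}=\Set$. For $n\geq1$, an $n$-fold category $H$ is
\emph{homotopically discrete}, written $H\in\cathd{n}$, if its levels are
equivalence relations and $pH\in\cathd{n-1}$. Its \emph{discretization} is the
set $H^d=p^nH$. The quotient maps $H\to pH\to\dots\to p^nH$, where each term
is taken to be constant in the missing directions, compose to a natural map
$\gamma:H\to H^d$.
\end{definition}

In \cite{Pa3} the condition on levels is replaced, for $n\geq 2$, by
$H_k\in\cathd{n-1}$ for all $k$. The two versions agree by induction, because
$p(H_k)=(pH)_k$.

\begin{notation}
Let $X$ be an $n$-simplicial set with $X_0\in\cathd{n-1}$. The vertex maps
followed by $\gamma$ give a map $X_k\to(X_0^d)^{k+1}$. Its fiber over
$\ua=(a_0,\dots,a_k)$ is denoted by $X(\ua)$. A map $f:X\to Y$ between two
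such objects restricts to maps $f(\ua):X(\ua)\to Y(f\ua)$.
\end{notation}

\begin{definition}\label{def-ta}
Put $\tawg{0}=\Set$, and let the $0$-equivalences be the bijections. For
$n\geq1$, an $n$-simplicial set $X$ belongs to $\tawg{n}$ if
\begin{itemize}
  \item[a)] $X_k\in\tawg{n-1}$ for all $k\geq0$, and $X_0\in\cathd{n-1}$;
  \item[b)] for all $k\geq2$ the induced Segal map
  \begin{equation*}
    \hat\mu_k:X_k\to\pro{X_1}{X_0^d}{k}
  \end{equation*}
  is an $(n-1)$-equivalence.
\end{itemize}
A map $f:X\to Y$ in $\tawg{n}$ is an \emph{$n$-equivalence} if $pf$ and all
the maps $f(a,b)$, for $a,b\in X_0^d$, are $(n-1)$-equivalences.
\end{definition}

For $n=1$ this gives categories and their equivalences, so an object of
$\tawg{n}$ is a functor $(\Delta^{op})^{n-1}\to\Cat$. The definition
presupposes that $pX$, $X(a,b)$ and the target of $\hat\mu_k$ lie in
$\tawg{n-1}$. This is guaranteed, in the course of the same induction, by
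Lemma \ref{lem-formal}.

\begin{definition}\label{def-catwg}
Put $\catwg{0}=\Set$. For $n\geq 1$, an object $X$ of $\tawg{n}$ belongs to
$\catwg{n}$ if $pX$ and all the $X_k$ belong to $\catwg{n-1}$, and the Segal
maps $\mu_k:X_k\to\pro{X_1}{X_0}{k}$ are isomorphisms for $k\geq2$. The
$n$-equivalences in $\catwg{n}$ are those of $\tawg{n}$.
\end{definition}

Thus $\catwg{1}=\Cat$ and $\catwg{n}\subset\Cat^n$.

\subsection{Formal properties}
\begin{lemma}\label{lem-formal}\
\begin{itemize}
  \item[a)] For $n\geq1$, the functor $p$ takes $\tawg{n}$ to $\tawg{n-1}$.
  \item[b)] Each of $\cathd{n}$, $\tawg{n}$, $\catwg{n}$ and the class of
  $n$-equivalences is closed under finite products, and contains a coproduct
  if and only if it contains each summand.
  \item[c)] Isomorphisms in $\tawg{n}$ are $n$-equivalences. If $g,h$ are
  composable maps in $\tawg{n}$ and $h$ is an $n$-equivalence, then $g$ is an
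  $n$-equivalence if and only if $hg$ is.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $n$, the cases $n\leq1$ being standard. Let $X$ satisfy
Definition \ref{def-ta} a). The map $\hat\mu_k$ is the coproduct of the maps
\begin{equation}\label{eq-segal}
  X(a_0,\dots,a_k)\to X(a_0,a_1)\times\dots\times X(a_{k-1},a_k).
\end{equation}
By b) in dimension $n-1$ all these maps lie in $\tawg{n-1}$, and
$X\in\tawg{n}$ if and only if all the maps \eqref{eq-segal} are
$(n-1)$-equivalences.

a) Let $X\in\tawg{n}$. By induction $pX$ satisfies Definition \ref{def-ta} a).
We have $(pX)_0^d=X_0^d$, and the maps \eqref{eq-segal} for $pX$ are obtained
by applying $p$ to those for $X$. They are therefore $(n-2)$-equivalences.

b) The assertion holds for $\Cat^n$ and for equivalence relations, and $p$
preserves finite products and coproducts. Hence it holds for $\cathd{n}$, and
$(-)^d$ and $\gamma$ commute with these operations. Consequently a map
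\eqref{eq-segal} for a product is a product of such maps for the factors. For
a coproduct it is the corresponding map of one summand if all the $a_i$ come
from that summand, and otherwise it is the identity of the empty object. The
same descriptions apply to $f(a,b)$ when $f$ is a product or a coproduct of
maps. The remaining three assertions now follow from the induction hypothesis.

c) This follows from the induction hypothesis and the identities
$p(hg)=ph\circ pg$ and $(hg)(a,b)=h(ga,gb)\circ g(a,b)$.
\end{proof}

\begin{lemma}\label{lem-square}
Let $Y\in\tawg{n}$, let $X$ satisfy Definition \ref{def-ta} a), and let
$f:X\to Y$ be a map for which every $f(a,b)$ is an $(n-1)$-equivalence. Then
$X\in\tawg{n}$ if and only if every $f(a_0,\dots,a_k)$ with $k\geq2$ is an
$(n-1)$-equivalence.
\end{lemma}
\begin{proof}
The maps \eqref{eq-segal} form a commutative square
\begin{equation*}
\begin{CD}
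X(\ua) @>>> \prod_{i=1}^k X(a_{i-1},a_i)\\
@V{f(\ua)}VV @VVV\\
Y(f\ua) @>>> \prod_{i=1}^k Y(fa_{i-1},fa_i)
\end{CD}
\end{equation*}
whose bottom and right sides are $(n-1)$-equivalences by Lemma
\ref{lem-formal} b). By Lemma \ref{lem-formal} c), the top side is an
$(n-1)$-equivalence if and only if the diagonal is, and the same holds for the
left side.
\end{proof}

\section{The functors $O_j$}\label{sec-O}

In this section we show that membership of $\catwg{n}$ can be tested on sets
of cells.

\begin{definition}
Let $X\in\tawg{n}$ and $0\leq j\leq n-1$. For $\uk$ of length $j$ we have
$X_{\uk}\in\tawg{n-j}$, so $X_{\uk,0}$ is homotopically discrete. Define a
$j$-simplicial set $O_jX$, functorial in $X$, by
\begin{equation*}
  (O_jX)_{\uk}=(X_{\uk,0})^d.
\end{equation*}
\end{definition}

Directly from the definition,
\begin{equation}\label{eq-O}
\begin{aligned}
  (O_jX)_k&=O_{j-1}(X_k) &&\text{for } j\geq1,\\
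  O_jX&=O_j(pX) &&\text{for } j\leq n-2,\\
  O_{n-1}X&=\ob X.
\end{aligned}
\end{equation}
The last two identities combine to give
\begin{equation}\label{eq-ob}
  O_jX=\ob(p^{n-1-j}X).
\end{equation}

The levels of an $n$-equivalence need not be full or essentially surjective.
The next lemma says that these failures only concern the sets of connected
components.

\begin{lemma}\label{lem-levels}
Let $n\geq1$. Every level of an $n$-equivalence $f:X\to Y$ in $\tawg{n}$ is a
componentwise equivalence.
\end{lemma}
\begin{proof}
We use induction on $n$. The case $n=1$ is in Lemma \ref{lem-comp} a). Let
$n\geq2$ and consider a level $f_{k,\ur}$. If $k=0$, it is a functor between
equivalence relations, and Lemma \ref{lem-comp} a) applies. If $k\geq1$, then
$X_k=\coprod_{\ua}X(\ua)$, and by Lemma \ref{lem-square} each $X(\ua)$ is
mapped to the summand $Y(f\ua)$ of $Y_k$ by an $(n-1)$-equivalence. We
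conclude by the induction hypothesis and Lemma \ref{lem-comp} b).
\end{proof}

\begin{proposition}\label{pro-crit}
An object $X$ of $\tawg{n}$ belongs to $\catwg{n}$ if and only if
$O_jX\in\Cat^j$ for all $1\leq j\leq n-1$.
\end{proposition}
\begin{proof}
If $X\in\catwg{n}$, then $p^{n-1-j}X\in\Cat^{j+1}$, so $O_jX\in\Cat^j$ by
\eqref{eq-ob}.

We prove the converse by induction on $n$. There is nothing to prove for
$n\leq1$, so let $n\geq2$. By \eqref{eq-O}, $pX$ and all the $X_k$ satisfy the
hypothesis in dimension $n-1$, and hence they lie in $\catwg{n-1}$. It remains
to show that each level of $\mu_k$ is an isomorphism of categories, for
$k\geq2$. Fix $\ur$ of length $n-2$, put $C_i=X_{i,\ur}$, and consider the
composite
\begin{equation*}
  \nu:\;C_k\xrightarrow{\ \mu\ }\pro{C_1}{C_0}{k}\;\subset\;(C_1)^k,
\end{equation*}
where $\mu$ is the level of $\mu_k$ at $\ur$.

The functor $\nu$ is also a level of the $(n-1)$-equivalence $\hat\mu_k$,
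followed by the inclusion of the summand $\pro{C_1}{X_0^d}{k}$ of $(C_1)^k$.
By Lemmas \ref{lem-levels} and \ref{lem-comp} b), it is a componentwise
equivalence. The map
\begin{equation*}
  p\nu:(pX)_{k,\ur}\to\bigl((pX)_{1,\ur}\bigr)^k
\end{equation*}
is injective, because $pX\in\Cat^{n-1}$. By Lemma \ref{lem-comp} c), $\nu$ is
fully faithful. So is $\mu$, since the inclusion of a subcategory is faithful.

Finally, on objects $\mu$ is a Segal map of $\ob X=O_{n-1}X\in\Cat^{n-1}$, so
it is bijective on objects. Thus $\mu$ is an isomorphism.
\end{proof}

\section{The construction $X[u]$}\label{sec-cover}

In this section we show how to replace $O_jX$ with a $j$-fold category mapping
onto it. The model is the case of a category $C$ and a surjection
$u:A\to\ob C$. There is then a category equivalent to $C$ with set of objects
$A$, in which an arrow $a\to b$ is an arrow $ua\to ub$ of $C$. We carry this
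out for all the objects $X_{k_1,\dots,k_j}$ at once.

Fix $0\leq j\leq n-1$. For a $j$-simplicial set $A$, let $EA$ be the
$n$-simplicial set
\begin{equation*}
  (EA)_{\uk,m,\ur}=\Set(\{0,\dots,m\},A_{\uk})=(A_{\uk})^{m+1},
\end{equation*}
where $\uk$ has length $j$ and $\ur$ has length $n-j-1$. It is a power of $A$
in the first $j$ directions, the nerve of an indiscrete category in direction
$j+1$, and constant in the others. Hence $EA\in\Cat^n$ whenever $A\in\Cat^j$.
For $X\in\tawg{n}$, the vertex maps followed by $\gamma$,
\begin{equation*}
  X_{\uk,m}\to(X_{\uk,0})^{m+1}\to(X_{\uk,0}^d)^{m+1},
\end{equation*}
define a map $X\to EO_jX$ which is natural in $X$.

\begin{definition}\label{def-cover}
A \emph{$j$-cover} of $X\in\tawg{n}$ is a map of $j$-simplicial sets
$u:A\to O_jX$, surjective in every multi-degree, with $A\in\Cat^j$. Given such
a map, define $X[u]$ and $\pi$ by the pullback of $n$-simplicial sets
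\begin{equation*}
\begin{CD}
X[u] @>{\pi}>> X\\
@VVV @VVV\\
EA @>{Eu}>> EO_jX.
\end{CD}
\end{equation*}
\end{definition}

\begin{lemma}\label{lem-cover}
Let $u:A\to O_jX$ be a $j$-cover of $X\in\tawg{n}$.
\begin{itemize}
  \item[a)] If $j=0$, then $X[u]_k=\coprod_{\ua\in A^{k+1}}X(u\ua)$. If
  $j\geq1$, then $u_k$ is a $(j-1)$-cover of $X_k$, and $X[u]_k=X_k[u_k]$ over
  $X_k$.
  \item[b)] If $j=n-1$, then each level of $\pi$ is an equivalence of
  categories. In particular $p\pi$ is an isomorphism.
  \item[c)] If $j\leq n-2$, then each level of $X[u]$ is a coproduct of
  summands of a level of $X$. Moreover $u$ is a $j$-cover of $pX$, and
  $p(X[u])\cong(pX)[u]$ over $pX$.
  \item[d)] If $X$ is homotopically discrete, then so is $X[u]$, and $\pi^d$
  is a bijection.
\end{itemize}
\end{lemma}
\begin{proof}
a) Fix the first index in the pullback and use \eqref{eq-O}.

b) For $\uk$ of length $n-1$, the simplicial set $X[u]_{\uk}$ is the category
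with objects $A_{\uk}$ whose arrows $a\to b$ are the arrows $ua\to ub$ of
$X_{\uk}$. So $\pi_{\uk}$ is fully faithful and surjective on objects.

c) Here $EA$ and $EO_jX$ are constant in the last direction. Thus each level
of $X[u]$ is the pullback of a level of $X$ along a map of sets, which gives
the first claim. We have $O_jX=O_j(pX)$, and by the definition of $\gamma$ the
functor $p$ takes the map $X\to EO_jX$ to the corresponding map for $pX$. The
rest follows from \eqref{eq-p}.

d) By \eqref{eq-ob}, $O_jX\in\Cat^j$. So $X[u]$ is a pullback of $n$-fold
categories, and hence is one. Its levels are equivalence relations by b) and
c). It remains to see that $p(X[u])\in\cathd{n-1}$ and that $(p\pi)^d=\pi^d$
is a bijection. If $j=n-1$, this follows from b). If $j\leq n-2$, it follows
from c) by induction on $n$.
\end{proof}

\begin{proposition}\label{pro-cover}
Let $u:A\to O_jX$ be a $j$-cover of $X\in\tawg{n}$.
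\begin{itemize}
  \item[a)] $X[u]\in\tawg{n}$, and $\pi:X[u]\to X$ is an $n$-equivalence.
  \item[b)] If $j\geq1$, then $\pi_k$ is an $(n-1)$-equivalence for all
  $k\geq0$.
  \item[c)] $O_j(X[u])\cong A$, and $O_i(X[u])\cong O_iX$ for all $i<j$.
\end{itemize}
\end{proposition}
\begin{proof}
We prove a) and b) by induction on $n$. When $n=1$ we have $j=0$, and by Lemma
\ref{lem-cover} b) $X[u]$ is a category, with set of objects $A$, and $\pi$ is
an equivalence. Let $n\geq2$. We claim that $X[u]$ satisfies Definition
\ref{def-ta} a) and that every $\pi(\ua)$ is an $(n-1)$-equivalence.

Suppose that $j=0$. By Lemma \ref{lem-cover} a), $X[u]_k$ is a coproduct of
summands of $X_k$, so Definition \ref{def-ta} a) holds by Lemma
\ref{lem-formal} b). By repeated use of \eqref{eq-p}, the projection
\begin{equation*}
  X[u]_0=X_0\times_{X_0^d}A\to A
\end{equation*}
induces a bijection $X[u]_0^d\cong A$, which identifies $\gamma$ with this
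projection. Therefore each $\pi(\ua):X[u](\ua)\to X(u\ua)$ is an isomorphism.

Suppose that $j\geq1$. By Lemma \ref{lem-cover} a) and the induction
hypothesis, $X[u]_k\in\tawg{n-1}$ and $\pi_k$ is an $(n-1)$-equivalence, which
proves b). By Lemma \ref{lem-cover} d) applied to $X_0$ and $u_0$, the object
$X[u]_0$ is homotopically discrete and $\pi_0^d$ is a bijection. Because of
this bijection, $\pi_k$ is the coproduct of the maps $\pi(a_0,\dots,a_k)$.
These are therefore $(n-1)$-equivalences, by Lemma \ref{lem-formal} b).

This proves the claim, and Lemma \ref{lem-square} gives $X[u]\in\tawg{n}$. The
map $p\pi$ is an $(n-1)$-equivalence, by Lemma \ref{lem-cover} b) if $j=n-1$,
and by Lemma \ref{lem-cover} c) and the induction hypothesis otherwise. Since
the maps $\pi(a,b)$ are $(n-1)$-equivalences too, $\pi$ is an $n$-equivalence.

For c), let $\uk$ have length $i\leq j$. By Lemma \ref{lem-cover} a),
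$u_{\uk}$ is a $(j-i)$-cover of $X_{\uk}$ and
\begin{equation*}
  O_i(X[u])_{\uk}=(X_{\uk}[u_{\uk}])_0^d.
\end{equation*}
The argument above, applied to $X_{\uk}$, shows that the projection to $EA$
induces a bijection from this set to $A_{\uk}$ if $i=j$, and that $\pi$
induces a bijection from it to $(O_iX)_{\uk}$ if $i<j$. Both projections are
maps of $n$-simplicial sets, so these bijections are natural in $\uk$.
\end{proof}

\section{The rigidification functor}\label{sec-rigid}

In this section we choose the covers functorially and deduce the main theorem.

For a $j$-simplicial set $B$, define its \emph{free cover}
$\varepsilon_B:FB\to B$ by
\begin{equation*}
  (FB)_{\uk}=\coprod_{\um\in\Delta^j}B_{\um}\times\Delta^j(\uk,\um),
  \qquad \varepsilon_B(b,\alpha)=\alpha^*b,
\end{equation*}
where $\Delta^j$ is the product of $j$ copies of $\Delta$. The map
$\varepsilon_B$ is natural in $B$, and it is surjective since
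$\varepsilon_B(b,\mathrm{id})=b$. In direction $i$, the representable
$\Delta^j(-,\um)$ is a coproduct of copies of the nerve of the poset $[m_i]$.
So representables are $j$-fold categories, and hence so is $FB$.

Thus $\varepsilon_{O_jX}$ is a $j$-cover of $X\in\tawg{n}$, natural in $X$. By
Proposition \ref{pro-cover} a), we obtain a functor
\begin{equation*}
  R_j:\tawg{n}\to\tawg{n},\qquad
  R_jX=X[\varepsilon_{O_jX}]=X\times_{EO_jX}EFO_jX,
\end{equation*}
with a natural projection $\pi:R_jX\to X$.

\begin{theorem}\label{the-main}
For every $n\geq1$ there exist a functor
\begin{equation*}
  Q_n:\tawg{n}\to\catwg{n}
\end{equation*}
and maps $s_n(X):Q_nX\to X$ in $\tawg{n}$, natural in $X$, such that $s_n(X)$
is an $n$-equivalence and $(s_n(X))_k$ is an $(n-1)$-equivalence for every
$k\geq0$.
\end{theorem}
\begin{proof}
Put $X^{(0)}=X$ and $X^{(j)}=R_jX^{(j-1)}$ for $1\leq j\leq n-1$. Let
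$Q_nX=X^{(n-1)}$, and let $s_n(X)$ be the composite of the projections
\begin{equation*}
  X^{(n-1)}\to\dots\to X^{(1)}\to X^{(0)}=X.
\end{equation*}
Then $Q_n$ is a functor and $s_n$ is natural. By Proposition \ref{pro-cover}
a) and b), each projection $\pi$ is an $n$-equivalence and each $\pi_k$ is an
$(n-1)$-equivalence. By Lemma \ref{lem-formal} c), the same holds for
$s_n(X)$. By Proposition \ref{pro-cover} c), for $1\leq j\leq n-1$,
\begin{equation*}
  O_j(Q_nX)\cong O_jX^{(j)}\cong FO_jX^{(j-1)}\in\Cat^j.
\end{equation*}
Hence $Q_nX\in\catwg{n}$ by Proposition \ref{pro-crit}.
\end{proof}

\begin{example}
Let $n=2$. An object of the category $(Q_2X)_k$ is a pair $(x,\alpha)$, where
$x$ is an object of some $X_m$ and $\alpha:[k]\to[m]$ is a map in $\Delta$. An
arrow $(x,\alpha)\to(y,\beta)$ is an arrow $\alpha^*x\to\beta^*y$ of $X_k$.
Two objects of $(Q_2X)_1$ are composable only when they are consecutive edges
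of the same simplex $x$, and $x$ then supplies their composite. This is why
composition in $Q_2X$ is strictly associative and unital.
\end{example}

We also recover \cite[Corollary 7.5]{Pa3}.

\begin{corollary}
The inclusion $i:\catwg{n}\to\tawg{n}$ and the functor $Q_n$ induce mutually
inverse equivalences between the localizations of these categories at the
$n$-equivalences.
\end{corollary}
\begin{proof}
For $f:X\to Y$ we have $s_n(Y)\circ Q_nf=f\circ s_n(X)$. So $Q_n$ preserves
$n$-equivalences, by Lemma \ref{lem-formal} c), and both functors descend to
the localizations. Since $i$ is full, $s_n$ gives natural transformations
$iQ_n\to\mathrm{Id}$ and $Q_ni\to\mathrm{Id}$. Their components are
$n$-equivalences, and thus become invertible.
\end{proof}

\end{document}
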